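# Sharp approximate Markov properties for graphical models based on $t$-distributions and normal scale mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a graphical model based on a normal scale mixture, separation in the graph implies that variables are conditionally uncorrelated. Conditional independence fails unless the distribution is normal. We show that it nevertheless holds approximately, with an error controlled by the number of conditioning variables, uniformly over the graph, the dispersion matrix and the mixing distribution. No moments are needed. Two nodes separated by $m\ge2$ others are conditionally independent up to an average total variation error of $2/\{\pi e(m-1)\}$, and the constant is optimal. For conditional mutual information we find the exact worst case, for sets of all sizes, when the logarithm of the divisor has a log-concave density. It is the limit of $t$-distributions with vanishing degrees of freedom. General divisors can exceed this value, but only by a bounded factor, whose limit we characterize and place between $1.32$ and $1.47$. We also give a bound of optimal order for all elliptical distributions.

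## 1. Introduction

The appeal of graphical Gaussian models rests on the global Markov property. Let $X\sim\mathcal N_p(0,\Psi)$, and suppose that $\Theta=\Psi^{-1}$ vanishes at the nonedges of an undirected graph $G$. If a set of nodes $C$ separates two sets $A$ and $B$, then $X_A$ and $X_B$ are conditionally independent given $X_C$ [Lauritzen (1996)].

To make inference of the graph robust, Finegold and Drton (2011) model the data as $Y=\mu+X/\sqrt\tau$, with a positive divisor $\tau$ independent of $X$. A Gamma divisor gives the classical $t$-distribution. Their Proposition 1 states that if $\mathbb E[1/\tau]<\infty$ and $C$ separates nodes $j$ and $k$, then $Y_j$ and $Y_k$ are conditionally uncorrelated given $Y_C$.

Related work treats elliptical and transelliptical distributions [Vogel and Fried (2011); Liu, Han and Zhang (2012)]. The strongest interpretation of a missing edge that we know is due to Rossell and Zwiernik (2021). They show that, given the remaining variables, $Y_k$ is uncorrelated with every function of $Y_j$ for which the covariance exists, and that the conditional Kendall correlation vanishes. One cannot allow arbitrary functions of both variables, because an elliptical distribution with a conditional independence is normal [Baba, Shibata and Sibuya (2004)]. Mamane and Seck (2026) have recently taken the failure of the Markov property as a reason to give up zero constraints in $t$-copula models. These results do not say how large the failure can be.

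In this paper we answer that question. We remove the moment assumption, allow sets of nodes, and bound all conditional dependence between the separated sets. For a missing edge, conditioning on the other $p-2$ variables, the worst error has order $1/p$ in total variation and $1/p^2$ in information, however heavy the tails are.

Section 2 describes the model and two measures of conditional dependence. Sections 3 and 4 give the bounds in total variation and in information. Section 5 considers elliptical distributions and the alternative $t$-model, and Section 6 says what remains open. The theorems are proved in the Appendix.

## 2. Graphical models based on normal scale mixtures

### 2.1. Reduction to three radii

Let $Y=\mu+X/\sqrt\tau$ as above, where $\Psi$ is positive definite and $\tau$ has any distribution on $(0,\infty)$. Unless stated otherwise, $A,B,C$ are disjoint nonempty sets of nodes, and $C$ separates $A$ from $B$ in $G$. Write
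$$a=|A|,\quad b=|B|,\quad m=|C|,\qquad \alpha=a/2,\quad\beta=b/2,\quad\gamma=m/2 .$$

With $\Psi_{A|C}=\Psi_{AA}-\Psi_{AC}\Psi_{CC}^{-1}\Psi_{CA}$, define
$$W_C=\Psi_{CC}^{-1/2}(Y_C-\mu_C),\qquad W_A=\Psi_{A|C}^{-1/2}\{Y_A-\mu_A-\Psi_{AC}\Psi_{CC}^{-1}(Y_C-\mu_C)\},$$
and define $W_B$ in the same way as $W_A$. The Markov property of $X$ gives
$$(W_A,W_B,W_C)=e^{S/2}(Z_A,Z_B,Z_C),\qquad S=-\log\tau, \tag{2.1}$$
where $(Z_A,Z_B,Z_C)$ is standard normal and independent of $S$.

In particular, $W_A$ is conditionally symmetric about zero given $(Y_B,Y_C)$. This recovers the vanishing covariances found by Finegold and Drton and by Rossell and Zwiernik in the present model.

The directions of $W_A,W_B,W_C$ are independent of each other and of the lengths. All remaining dependence is therefore carried by $R_A=\|W_A\|^2/2$, $R_B=\|W_B\|^2/2$ and $R_C=\|W_C\|^2/2$. We have
$$(R_A,R_B,R_C)=(\xi_\alpha,\xi_\beta,\xi_\gamma)/\tau, \tag{2.2}$$
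where the $\xi$'s are independent Gamma variables with unit rate and the indicated shapes. We write $L_\gamma=\log\xi_\gamma$. Its mean is $\psi(\gamma)$ and its variance is $\psi'(\gamma)$, where $\psi$ is the digamma function.

### 2.2. Measures of conditional dependence

Let $P_{AB|C}$, $P_{A|C}$ and $P_{B|C}$ be the conditional laws of $(Y_A,Y_B)$, $Y_A$ and $Y_B$ given $Y_C$. We study
$$\mathsf T=\mathbb E\,d_{\rm TV}(P_{AB|C},\,P_{A|C}\otimes P_{B|C}),\qquad \mathsf I=\mathbb E\,{\rm KL}(P_{AB|C}\,\|\,P_{A|C}\otimes P_{B|C}).$$
Here $d_{\rm TV}$ is half the $L^1$ distance, and $\mathsf I$ is the conditional mutual information $I(Y_A;Y_B\mid Y_C)$. Each quantity vanishes exactly under conditional independence. For all measurable $g_1,g_2$ with values in $[0,1]$,
$$\mathbb E\,\bigl|{\rm Cov}[g_1(Y_A,Y_C),\,g_2(Y_B,Y_C)\mid Y_C]\bigr|\le\mathsf T. \tag{2.3}$$

Both quantities can be computed from (2.1) or (2.2), so they depend only on $a,b,m$ and the law of $\tau$. They are also unchanged by strictly increasing transformations of the coordinates. Our bounds thus apply to the observed variables in the corresponding copula models.

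## 3. Approximate Markov property in total variation

Put $c_a=\alpha^\alpha e^{-\alpha}/\Gamma(\alpha)$, so that $c_1=(2\pi e)^{-1/2}$.

**Theorem 1.** *For every law of $\tau$ and all $a,b,m\ge1$,*
$$\mathsf T\le 2c_ac_b\,\psi'(m/2).$$
*The constant is optimal. For the $t$-distribution with any fixed $\nu>0$ degrees of freedom and fixed $a,b$, the ratio of the two sides tends to one as $m\to\infty$.*

Since $\psi'(x)\le1/(x-1/2)$ for $x>1/2$, every nonedge in a graph with $p\ge4$ nodes satisfies
$$\mathsf T\le\frac{2}{\pi e\,(p-3)}$$
when we condition on all other variables. By (2.3), the same number bounds the average absolute conditional covariance of any two $[0,1]$-valued functions of the two variables. For the 39 isoprenoid genes analyzed by Finegold and Drton (2011), the bound for the classical model is below $0.007$. For the 100 variables in their simulations it is below $0.0025$.

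## 4. Approximate Markov property in information

### 4.1. Classical $t$-distributions and log-concave divisors

The differential entropy of $L_\gamma$ is
$$h(\gamma)=\log\Gamma(\gamma)-\gamma\psi(\gamma)+\gamma .$$
Define
$$\Delta(a,b,m)=h(\gamma)+h(\gamma+\alpha+\beta)-h(\gamma+\alpha)-h(\gamma+\beta).$$
By (A.1) below,
$$\frac12\log\frac{(m+a)(m+b)}{m(m+a+b)}\le\Delta(a,b,m)\le\log\frac{(m+a)(m+b)}{m(m+a+b)},$$
and $\Delta(a,b,m)\sim ab/(2m^2)$ as $m\to\infty$ with $a,b$ fixed.

For the $t$-distribution, $\mathsf I=\Delta(a,b,m+\nu)$. This is a version of known entropy formulas [Guerrero-Cusumano (1996); Arellano-Valle, Contreras-Reyes and Genton (2013)], and we rederive it in the Appendix. The next result shows that the limit $\nu\downarrow0$ is the exact worst case in a large class.

**Theorem 2.** *If $\log\tau$ has a log-concave density, then for all $a,b,m\ge1$,*
$$\mathsf I\le\Delta(a,b,m).$$
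*The bound is optimal for every $a,b,m$, and is approached by $t$-distributions as $\nu\downarrow0$.*

The hypothesis holds for Gamma, inverse Gamma, generalized inverse Gaussian, lognormal and ${\rm Beta}(\nu,1)$ divisors. It therefore covers the $t$, Cauchy, Laplace, symmetric generalized hyperbolic and slash distributions.

### 4.2. Arbitrary divisors

It is natural to ask whether log-concavity can be dropped from Theorem 2. It cannot be dropped for any choice of $a,b,m$, but the loss is only a constant factor. Define
$$K(a,b,m)=\sup_\tau\frac{\mathsf I}{\Delta(a,b,m)},\qquad \kappa=\sup_{S_0}\ \mathbb E\bigl[\mathbb V[S_0\mid S_0+Z]^2\bigr].$$
The first supremum is over all laws on $(0,\infty)$. The second is over all bounded random variables $S_0$ independent of $Z\sim\mathcal N(0,1)$, and $\mathbb V$ denotes variance.

**Theorem 3.**

(i) *For all $a,b,m\ge1$, we have $1<K(a,b,m)\le23$.*

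(ii) *For every law of $\tau$ and every $b$, we have $\mathsf I\le h(\gamma)-h(\gamma+\alpha)$. This is the smallest bound that depends only on $a$ and $m$.*

(iii) *As $m\to\infty$, $K(a,b,m)\to\kappa$ for all fixed $a,b$, and also $\sup_{a,b}K(a,b,m)\to\kappa$.*

(iv) *We have $1.32<\kappa\le22/15$.*

Thus the largest conditional mutual information across a missing edge, given all other variables, is $(\kappa+o(1))/(2p^2)$.

The expectation that defines $\kappa$ is known in information theory as minus the derivative of the minimum mean-square error in Gaussian noise [Guo et al. (2011)]. Dytso et al. (2018) bound it by an absolute constant. Our proofs write $\mathsf I$ as a second difference of mutual informations, as Reeves and Pfister (2016) do for linear measurements. We then study the second derivative with respect to the Gamma shape parameter. The first derivative in such Gamma channels was studied by Jiao, Venkat and Weissman (2017).

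The bounds also apply to sets that are not separated. For any disjoint $A,B,C$, the chain rule gives
$$I(Y_A;Y_B\mid Y_C)-I(X_A;X_B\mid X_C)=I(Y_A;\tau\mid Y_C)-I(Y_A;\tau\mid Y_B,Y_C).$$
Standardizing as in Section 2.1 shows that the two terms on the right do not depend on $\Psi$, and they are finite by (A.4). Their difference is therefore the quantity bounded above. In particular, if $\rho_{jk}$ is the partial correlation determined by $\Theta$ and $p\ge3$, then for every divisor
$$0\le I\bigl(Y_j;Y_k\mid Y_{\setminus\{j,k\}}\bigr)+\tfrac12\log(1-\rho_{jk}^2)\le\frac{23}{p(p-2)} .$$
The middle expression does not depend on $\Theta$. Hence a zero in $\Theta$ is exactly what minimizes the conditional mutual information.

## 5. Other models

### 5.1. Elliptical distributions

Now let $Y=\mu+\rho\,\Psi^{1/2}U$, where $U$ is uniform on the unit sphere in $\mathbb R^p$ and $\rho>0$ is independent of $U$. In this larger class the number of variables outside $C$ also matters.

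**Theorem 4.** *Let $n=p-m\ge a+b+4$. For every law of $\rho$,*
$$\mathsf T\le2c_ac_b\{\psi'(m/2)+\psi'(n/2)\}+\frac{6(a+b+3)}{n-a-b-3}.$$
*If $\rho$ is constant and $a=b=1$, then $\mathsf T$ depends only on $n$, and $\liminf_{n\to\infty}n\mathsf T\ge2/(\pi e)$.*

Together with Theorem 1, this shows that the worst error for two nodes has order $1/m+1/(p-m)$. Some restriction on $n$ is necessary. If $\rho$ is constant and $n=2$, the conditional law lies on an ellipse and $\mathsf T=1$.

### 5.2. The alternative $t$-model

The common divisor is essential. In the alternative model of Finegold and Drton (2011), $Y_j=\mu_j+X_j/\sqrt{\tau_j}$ with independent $\Gamma(\nu/2,\nu/2)$ divisors and $\nu>2$. Take the path $1-3-2$ with nonzero edge weights, and add any number of isolated nodes. Then
$${\rm Cov}[Y_1,Y_2\mid Y_{\setminus\{1,2\}}]=\bigl(\mathbb E[\tau_1^{-1/2}]\bigr)^2\,\frac{\Psi_{13}\Psi_{23}}{\Psi_{33}^2}\,\mathbb V[X_3\mid Y_3]\ne0$$
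almost surely, in agreement with their simulation. The isolated variables are independent of the first three. Thus $\mathsf T$ and $\mathsf I$ are positive and do not change as $p$ grows.

## 6. Discussion

A large conditioning set nearly reveals the common divisor, and given the divisor the Gaussian Markov property applies. Our results make this precise without any regularity of the mixing distribution. The bounds are averages over $Y_C$. For the classical $t$-distribution they hold at every value of $Y_C$, because that value affects only the location and scale of the conditional law.

We have not found the numerical value of $\kappa$, and we do not claim that the finite-sample factor 23 is optimal. Our lower bound on $\kappa$ comes from divisors supported on a geometric progression. Whether such divisors are asymptotically the worst is open.

## Appendix

### A.1. Preliminaries

**The function $h$.** Let $k(s)=s/(1-e^{-s})=s/2+(s/2)\coth(s/2)$. This function is convex, and $k'$ increases from $1/2$ to $1$ on $(0,\infty)$. From $h'(\gamma)=1-\gamma\psi'(\gamma)$ and $\psi'(\gamma)=\int_0^\infty k(s)e^{-\gamma s}ds$, we get
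$$-h'(\gamma)=\int_0^\infty k'(s)e^{-\gamma s}ds.$$
Hence $h'<0$, $h'(\gamma)\to0$ as $\gamma\to\infty$, and
$$\frac1{2\gamma^2}\le h''(\gamma)\le\frac1{\gamma^2},\qquad\lim_{\gamma\to\infty}\gamma^2h''(\gamma)=\frac12,\qquad(\gamma h')'=\int_0^\infty sk''(s)e^{-\gamma s}ds\ge0. \tag{A.1}$$

Write ${\rm Ent}$ for differential entropy. For independent $L_\alpha$ and $L_\gamma$, the variables $L_\alpha-L_\gamma$ and $\log(\xi_\alpha+\xi_\gamma)$ are independent. The map from $(L_\alpha,L_\gamma)$ to this pair has Jacobian of absolute value one. Therefore
$${\rm Ent}(L_\alpha-L_\gamma)=h(\alpha)+h(\gamma)-h(\alpha+\gamma). \tag{A.2}$$

**Information identities.** In (2.2) we may take any real $\alpha,\beta,\gamma>0$. Let $J(\alpha,\beta,\gamma)=I(R_A;R_B\mid R_C)$, which equals $\mathsf I$ when the shapes are half the set sizes. The radii are independent given $S$, so
$$J(\alpha,\beta,\gamma)=I(R_A;S\mid R_C)-I(R_A;S\mid R_B,R_C). \tag{A.3}$$
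Given $R_C$, observing $R_A$ is equivalent to observing $\log(R_A/R_C)=L_\alpha-L_\gamma$. Conditioning reduces entropy, so (A.2) gives, for every law of $\tau$,
$$J(\alpha,\beta,\gamma)\le I(R_A;S\mid R_C)={\rm Ent}(L_\alpha-L_\gamma\mid R_C)-h(\alpha)\le h(\gamma)-h(\gamma+\alpha). \tag{A.4}$$

Put $H(\gamma)={\rm Ent}(S+L_\gamma)$, and suppose it is finite for all $\gamma$. This holds if $S$ is bounded or $\tau$ is Gamma. Then $I(S;\xi_\gamma/\tau)=H(\gamma)-h(\gamma)$. The sum of any collection of the radii is sufficient for $\tau$ in that collection. Hence (A.3) becomes
$$J(\alpha,\beta,\gamma)=(h-H)(\gamma)+(h-H)(\gamma+\alpha+\beta)-(h-H)(\gamma+\alpha)-(h-H)(\gamma+\beta). \tag{A.5}$$

**Truncation.** Let $\ell_\gamma(r)=\mathbb E[\tau^\gamma e^{-\tau r}]$. The density of $(R_A,R_B,R_C)$ is
$$P(x,y,r)=\frac{x^{\alpha-1}y^{\beta-1}r^{\gamma-1}}{\Gamma(\alpha)\Gamma(\beta)\Gamma(\gamma)}\,\ell_{\gamma+\alpha+\beta}(r+x+y).$$
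The density that has the same $(R_A,R_C)$ and $(R_B,R_C)$ marginals and makes $R_A,R_B$ conditionally independent is $Pe^{-D}$, where
$$D=\log\frac{\ell_{\gamma+\alpha+\beta}(r+x+y)\,\ell_\gamma(r)}{\ell_{\gamma+\alpha}(r+x)\,\ell_{\gamma+\beta}(r+y)} .$$
Thus
$$J(\alpha,\beta,\gamma)=\int P\,(D-1+e^{-D}). \tag{A.6}$$

The integrand is nonnegative. If we condition $\tau$ to lie in $[1/n,n]$ and let $n\to\infty$, it converges pointwise. By Fatou's lemma, it suffices to prove upper bounds on $\mathsf I$ when $S$ is bounded. This conditioning preserves log-concavity.

For bounded $S$, the density of $S+L_\gamma$ is
$$f(x)=e^{\gamma x}\ell_\gamma(e^x)/\Gamma(\gamma).$$
It is at most a constant times $\exp(\gamma x-\tau_0e^x)$, where $\tau_0>0$ is a lower bound for $\tau$. The function $\log f$ and its derivatives in $x$ and $\gamma$ are bounded by polynomials in $|x|$ and $e^x$, locally uniformly in $\gamma$. These estimates justify the differentiations and integrations by parts below. In particular $H$ is smooth, and
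$$J(\alpha,\beta,\gamma)=\int_0^\alpha\!\!\int_0^\beta(h''-H'')(\gamma+s+t)\,dt\,ds. \tag{A.7}$$

**A local expansion.** Let $\varphi_s$ be the density of $\mathcal N(0,e^sI)$, in the dimension of its argument. For $u\in\mathbb R^a$,
$$\partial_s\log\varphi_s(u)=e^{-s}\|u\|^2/2-\alpha .$$
Under $\varphi_s$ this score is distributed as $\xi_\alpha-\alpha$. It has variance $\alpha$ and mean absolute value $2c_a$.

**Lemma 1.** *Suppose that $\mathbb E[S_\gamma^4]=O(\gamma^{-2})$ and $\gamma\mathbb V[S_\gamma]\to v$ as $\gamma\to\infty$. Fix $a,b$. Let $P_\gamma(u,w)=\mathbb E[\varphi_{S_\gamma}(u)\varphi_{S_\gamma}(w)]$ on $\mathbb R^a\times\mathbb R^b$, and let $Q_\gamma$ be the product of its two marginals. Then*
$$\liminf\gamma\,d_{\rm TV}(P_\gamma,Q_\gamma)\ge2c_ac_bv,\qquad\liminf\gamma^2\,{\rm KL}(P_\gamma\|Q_\gamma)\ge\alpha\beta v^2/2 .$$

*Proof.* Fix $u,w\ne0$. The functions $s\mapsto\varphi_s(u)$ and $s\mapsto\varphi_s(w)$ have bounded second derivatives. Their first-order Taylor remainders at zero, evaluated at $S_\gamma$, therefore have $L^2$ norm $O(1/\gamma)$. It follows that
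$$\gamma(P_\gamma-Q_\gamma)=\gamma\,{\rm Cov}[\varphi_{S_\gamma}(u),\varphi_{S_\gamma}(w)]\to v\,\varphi_0(u)\varphi_0(w)\bigl(\tfrac12\|u\|^2-\alpha\bigr)\bigl(\tfrac12\|w\|^2-\beta\bigr),$$
and that $Q_\gamma\to\varphi_0(u)\varphi_0(w)$. Now apply Fatou's lemma to $\gamma|P_\gamma-Q_\gamma|/2$ and to
$$\gamma^2\{P_\gamma\log(P_\gamma/Q_\gamma)-P_\gamma+Q_\gamma\}=(1+o(1))\,\gamma^2(P_\gamma-Q_\gamma)^2/(2Q_\gamma).\qquad\square$$

### A.2. Proof of Theorem 1

We use the standard device of drawing $S,S'$ independently from the conditional law of $S$ given $W_C$. The conditional density of $(W_A,W_B)$ minus the product of its marginals is
$$\tfrac12\,\mathbb E\bigl[\{\varphi_S(u)-\varphi_{S'}(u)\}\{\varphi_S(w)-\varphi_{S'}(w)\}\bigm|W_C\bigr].$$
Integrating the score shows that $\|\varphi_s-\varphi_{s'}\|_1\le2c_a|s-s'|$ on $\mathbb R^a$. Hence
$$\mathsf T\le c_ac_b\,\mathbb E[(S-S')^2]=2c_ac_b\,\mathbb E\,\mathbb V[S\mid W_C]. \tag{A.8}$$
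Since $S=\log R_C-L_\gamma$, we have
$$\mathbb E\,\mathbb V[S\mid W_C]=\mathbb E\,\mathbb V[L_\gamma\mid W_C]\le\psi'(\gamma).$$
This uses no moments of $S$, and it proves the bound.

For the $t$-distribution, $\tau$ given $W_C$ is Gamma with shape $\gamma+\nu/2$. Up to a rescaling, the conditional law of $(W_A,W_B)$ is thus the law $P_\gamma$ of Lemma 1 with
$$S_\gamma=\psi(\gamma+\nu/2)-L_{\gamma+\nu/2}.$$
Here $\gamma\mathbb V[S_\gamma]\to1$ and $\mathbb E[S_\gamma^4]=(\psi'''+3\psi'^2)(\gamma+\nu/2)=O(\gamma^{-2})$. Lemma 1 gives $\liminf\gamma\mathsf T\ge2c_ac_b$. Since $\gamma\psi'(\gamma)\to1$, the bound is asymptotically attained. $\square$

### A.3. Proof of Theorem 2

For the $t$-distribution, (A.2) gives $H(\gamma)=h(\gamma)+h(\nu/2)-h(\gamma+\nu/2)$. By (A.5), $\mathsf I=\Delta(a,b,m+\nu)$, which proves optimality.

For the upper bound we may assume that $S$ is bounded. By (A.7), it suffices to show that $H''\ge0$. The density $f$ is a convolution of log-concave densities, so $U=-\log f$ is convex. Denoting derivatives in $\gamma$ by dots, we have
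$$H''=\int\ddot f\,U-\int\dot f^2/f .$$
We express the first term as a linear functional of an increasing function $\delta$. We then bound the second term by another such functional and compare the two kernels. Integrals in $s,t,w,z$ run over $(0,\infty)$ unless indicated otherwise.

*Step 1: the derivative of $f$.* Put
$$\omega(s)=\frac{e^{-\gamma s}}{1-e^{-s}},\qquad N(t)=\int_t^\infty\omega(s)\,ds.$$
The integral formulas of Dirichlet and Frullani give, for $\xi>0$,
$$\log\xi-\psi(\gamma)=\int_0^\infty\{(1+y)^{-\gamma}-e^{-\xi y}\}\frac{dy}y=\int\{1-e^{\gamma s-\xi(e^s-1)}\}\,\omega(s)\,ds .$$
Set $\xi=e^{x-S}$, multiply by the density of $L_\gamma$ at $x-S$, and average over $S$. This yields
$$\dot f(x)=\int\{f(x)-f(x+s)\}\,\omega(s)\,ds,\qquad\Pi(x):=\int_x^\infty\dot f=\int f(x+t)N(t)\,dt. \tag{A.9}$$

For $t\ge0$, define
$$\delta(t)=-\int U'(x)f(x+t)\,dx.$$
Then $\delta(0)=0$ and $\delta'(t)=\int U''(x)f(x+t)\,dx\ge0$. Both $\delta$ and $\delta'$ are bounded, because $|U'|+|U''|$ is at most a constant times $1+e^x$.

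*Step 2: the first term.* Integration by parts gives $\int\ddot fU=\int\dot\Pi\,U'$. We have $\dot N(t)=-\int_t^\infty\sigma\omega(\sigma)\,d\sigma$. Differentiating the second formula in (A.9) and using the first, we obtain
$$\int\ddot fU=\iint\{\delta(s+t)-\delta(t)\}\,\omega(s)N(t)\,ds\,dt+\int\delta'(z)\int_z^\infty\sigma(\sigma-z)\,\omega(\sigma)\,d\sigma\,dz. \tag{A.10}$$
Both terms are finite.

*Step 3: the second term.* Integration by parts and (A.9) give
$$\int\frac{\dot f^2}f=\int\Pi\,\Bigl(\frac{\dot f}f\Bigr)'=\iiint\{U'(x+s)-U'(x)\}\frac{f(x+s)f(x+t)}{f(x)}\,\omega(s)N(t)\,dx\,ds\,dt .$$
Define $\tilde t>0$ by $e^{s+\tilde t}=e^s+e^t-1$. The Laplace transform $\ell_\gamma$ is log-convex, so
$$\ell_\gamma(re^s)\,\ell_\gamma(re^t)\le\ell_\gamma(r)\,\ell_\gamma(re^{s+\tilde t}).$$
In terms of $f$, this says
$$f(x+s)f(x+t)/f(x)\le e^{\gamma(t-\tilde t)}f(x+s+\tilde t).$$
Because $U'(x+s)\ge U'(x)$, we may insert this bound and integrate in $x$:
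$$\int\dot f^2/f\le\iint\{\delta(s+\tilde t)-\delta(\tilde t)\}\,e^{\gamma(t-\tilde t)}\,\omega(s)N(t)\,ds\,dt .$$

Let
$$q_1=1-e^{-t}+e^{-s-t}(1-e^{-w}),\qquad q_2=1-e^{-t-w},$$
so that $N(t)=\int e^{-\gamma(t+w)}q_2^{-1}dw$. For fixed $s$, change variables from $t$ to $\tilde t$, using $dt=e^{s+\tilde t-t}d\tilde t$, and then drop the tilde. The result is
$$\int\dot f^2/f\le\iiint\{\delta(s+t)-\delta(t)\}\,\omega(s)\,e^{-\gamma(t+w)}q_1^{-1}\,dw\,ds\,dt. \tag{A.11}$$

*Step 4: comparison.* We have
$$q_2-q_1=e^{-t}(1-e^{-w})(1-e^{-s})\ge0.$$
The right side of (A.11) minus the first term of (A.10) therefore equals
$$\int\delta'(z)\iiint_{t<z<s+t}e^{-\gamma(s+t+w)}\,\frac{e^{-t}(1-e^{-w})}{q_1q_2}\,ds\,dt\,dw\,dz. \tag{A.12}$$
Replace $s$ by $\sigma=s+t+w$. The inner region becomes $\sigma>z$, $0<w<\sigma-z$, $0<t<z$. For fixed $\sigma$ and $w$, we have $q_1=1-e^{-t}+e^{w-\sigma}-e^{-\sigma}$, and
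$$\frac{\partial}{\partial t}\log\frac{q_1}{q_2}=(1-e^{-\sigma})\,\frac{e^{-t}(1-e^{-w})}{q_1q_2}.$$
The ratio $q_1/q_2$ equals $e^{w-\sigma}$ at $t=0$ and is at most one at $t=z$. Hence
$$\int_0^z\frac{e^{-t}(1-e^{-w})}{q_1q_2}\,dt\le\frac{\sigma}{1-e^{-\sigma}}.$$
Integration in $w$ contributes a factor $\sigma-z$. Since $\delta'\ge0$, the quantity (A.12) is at most the second term of (A.10). Thus $H''\ge0$. $\square$

### A.4. Proof of Theorem 3

For $R=\xi_\gamma/\tau$, define
$$M(\gamma)=\mathbb E\bigl[\,\mathbb E[\xi_\gamma^{-2}\mid R]\;\mathbb V[\xi_\gamma\mid R]^2\,\bigr].$$

**Lemma 2.** *If $S$ is bounded, then*
$$(h''-H'')(\gamma)\le\frac{M(\gamma)}{2\gamma(\gamma+1)}\le M(\gamma)\,h''(\gamma).$$

*Proof.* The second inequality follows from (A.1). By (A.7), the left side is the limit of $\varepsilon^{-2}J(\varepsilon,\varepsilon,\gamma)$ as $\varepsilon\downarrow0$. Let $D_\varepsilon$ be the function $D$ in (A.6) for $\alpha=\beta=\varepsilon$. With $\Lambda(\gamma,r)=\log\ell_\gamma(r)$,
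$$D_\varepsilon=\int_0^1\!\!\int_0^1(\varepsilon,x)\,\nabla^2\Lambda\bigl(\gamma+(s+t)\varepsilon,\,r+sx+ty\bigr)\,(\varepsilon,y)^T\,ds\,dt .$$
The derivatives of $\Lambda$ are cumulants of the bounded vector $(\log\tau,-\tau)$ under tilted laws. Each is therefore bounded, and $\partial_r^2\Lambda\ge0$. Put
$$v(r)=\partial_r^2\Lambda(\gamma,r)=\mathbb V[\tau\mid R=r],\qquad D_0=\int_0^x\!\!\int_0^yv(r+s+t)\,dt\,ds .$$
For a constant $c$ that does not depend on $\varepsilon,r,x,y$, we have
$$0\le D_0\le cxy,\qquad|D_\varepsilon-D_0|\le c\varepsilon(\varepsilon+x+y+xy),\qquad D_\varepsilon\ge-c\varepsilon(\varepsilon+x+y).$$

In (A.6), use $D-1+e^{-D}\le\frac12D^2e^{\max(-D,0)}$ and $\varepsilon\Gamma(\varepsilon)\to1$. This gives
$$\frac{J(\varepsilon,\varepsilon,\gamma)}{\varepsilon^2}\le\frac{1+o(1)}{2\Gamma(\gamma)}\iiint D_\varepsilon^2\;r^{\gamma-1}(xy)^{\varepsilon-1}\,\ell_\gamma(r+x+y)\,e^{c\varepsilon(x+y)}\,dx\,dy\,dr .$$
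Since $\ell_\gamma$ decays exponentially, the integral of $(D_\varepsilon-D_0)^2$ against this weight is $O(\varepsilon)$. Minkowski's inequality and dominated convergence now give
$$(h''-H'')(\gamma)\le\frac1{2\Gamma(\gamma)}\iiint\frac{D_0^2}{xy}\,r^{\gamma-1}\ell_\gamma(r+x+y)\,dx\,dy\,dr .$$

By the Cauchy–Schwarz inequality, $D_0^2/(xy)\le\int_0^x\int_0^yv(r+s+t)^2\,dt\,ds$. Write $u=r+s+t$. The integral of $\ell_\gamma(r+x+y)$ over $x>s$, $y>t$ is $\ell_{\gamma-2}(u)$. Also,
$$\int_0^ur^{\gamma-1}(u-r)\,dr=\frac{u^{\gamma+1}}{\gamma(\gamma+1)}.$$
Hence
$$(h''-H'')(\gamma)\le\frac1{2\gamma(\gamma+1)}\int_0^\infty\frac{u^{\gamma-1}\ell_\gamma(u)}{\Gamma(\gamma)}\cdot\frac{\ell_{\gamma-2}(u)}{u^2\ell_\gamma(u)}\cdot\{u^2v(u)\}^2\,du .$$
The three factors are the density of $R$, the expectation $\mathbb E[\xi_\gamma^{-2}\mid R=u]$, and $\mathbb V[\xi_\gamma\mid R=u]^2$. $\square$

**Part (ii).** The bound is (A.4). It is optimal by Theorem 2, because $\Delta(a,b,m)\to h(\gamma)-h(\gamma+\alpha)$ as $b\to\infty$.

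**Part (i), upper bound.** We may assume that $S$ is bounded. By (A.7),
$$\mathsf I=\sum_{i=0}^{a-1}\sum_{j=0}^{b-1}J\bigl(\tfrac12,\tfrac12,\tfrac{m+i+j}2\bigr),$$
and $\Delta$ splits in the same way. It thus suffices to treat $a=b=1$.

For $\gamma>6$, the inequalities of Hölder and Jensen give
$$M(\gamma)^3\le\mathbb E[\xi_\gamma^{-6}]\;\bigl(\mathbb E[(\xi_\gamma-\gamma)^6]\bigr)^2=\frac{(15+130/\gamma+120/\gamma^2)^2}{\prod_{i=1}^6(1-i/\gamma)} .$$
The right side decreases in $\gamma$, and at $\gamma=11$ it is less than $9100<21^3$. By Lemma 2, $\mathsf I\le21\,\Delta(1,1,m)$ for $m\ge22$.

For smaller $m$, put $d_m=h(m/2)-h((m+1)/2)$. By (A.1), the function $-\gamma h'(\gamma)$ is nonincreasing, so $d_{m+1}\le d_m(m+1)/(m+2)$. By (A.4),
$$\mathsf I\le d_m\le(m+2)(d_m-d_{m+1})=(m+2)\,\Delta(1,1,m).$$
This is at most $23\,\Delta(1,1,m)$ for $m\le21$.

**Part (i), lower bound.** Fix $\eta>0$. Let $S$ have density $\{1+\cos(\eta s)\}/n$ on $[0,n]$, where $n$ is a large multiple of $2\pi/\eta$. Put
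$$\chi_\gamma=|\mathbb E[e^{i\eta L_\gamma}]|=|\Gamma(\gamma+i\eta)|/\Gamma(\gamma).$$
For a suitable phase $\vartheta$,
$$\bigl|nf(x)-\{1+\chi_\gamma\cos(\eta x-\vartheta)\}1_{[0,n]}(x)\bigr|\le2\,\mathbb P\bigl(|L_\gamma|\ge\min(|x|,|x-n|)\bigr).$$
The tails of $L_\gamma$ decay at least exponentially, and $u\log u$ is Hölder continuous on $[0,2]$. Therefore $H(\gamma)=\log n-F(\chi_\gamma)+O(1/n)$, where
$$F(\chi)=\frac1{2\pi}\int_0^{2\pi}(1+\chi\cos x)\log(1+\chi\cos x)\,dx\sim\frac{\chi^2}4\quad\text{as }\chi\to0.$$
By (A.5), as $n\to\infty$,
$$\mathsf I-\Delta(a,b,m)\to F(\chi_{\gamma+\alpha+\beta})+F(\chi_\gamma)-F(\chi_{\gamma+\alpha})-F(\chi_{\gamma+\beta}).$$
Stirling's formula gives $\chi_\gamma\sim\sqrt{2\pi}\,\eta^{\gamma-1/2}e^{-\pi\eta/2}/\Gamma(\gamma)$ as $\eta\to\infty$. For large $\eta$ the first term therefore dominates the other three, and the limit is positive.

**Part (iii), upper bound.** We show that $M(\gamma)\le\kappa+o(1)$ as $\gamma\to\infty$, uniformly over bounded $S$. Lemma 2 and (A.7) then give $\limsup_m\sup_{a,b}K(a,b,m)\le\kappa$.

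Put $Z_\gamma=\sqrt\gamma\,(L_\gamma-\log\gamma)$ and $S_0=\sqrt\gamma\,S$. Observing $R$ is equivalent to observing $S_0+Z_\gamma$. By Stirling's formula, the density of $Z_\gamma$ converges locally uniformly to the standard normal density. Hence $\varepsilon_\gamma:=d_{\rm TV}(Z_\gamma,Z)\to0$.

Draw five conditionally independent copies of $Z_\gamma$ given $S_0+Z_\gamma$. With $u_\gamma(z)=\sqrt\gamma\,(e^{z/\sqrt\gamma}-1)$, the number $M(\gamma)$ is the expectation, at these copies, of
$$F_\gamma(z_1,\dots,z_5)=\tfrac14\{u_\gamma(z_1)-u_\gamma(z_2)\}^2\{u_\gamma(z_3)-u_\gamma(z_4)\}^2e^{-2z_5/\sqrt\gamma}.$$
Similarly, $\mathbb E[\mathbb V[S_0\mid S_0+Z]^2]$ is the expectation of $F_\infty=\frac14(z_1-z_2)^2(z_3-z_4)^2$ at five conditionally independent copies of $Z$ given $S_0+Z$.

The laws of $(S_0+Z_\gamma,Z_\gamma)$ and $(S_0+Z,Z)$ are within $\varepsilon_\gamma$ in total variation. Their conditional laws given the first coordinate are thus within $2\varepsilon_\gamma$ on average. The laws of the two five-tuples are then within $11\varepsilon_\gamma$.

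Each coordinate of these tuples has the law of $Z_\gamma$ or of $Z$, whatever the law of $S_0$. The tuples are therefore uniformly tight. By Hölder's inequality, for large $\gamma$, both $F_\gamma$ and $F_\infty$ are uniformly bounded in $L^2$ under the first law, and so is $F_\infty$ under the second. Since $F_\gamma\to F_\infty$ locally uniformly,
$$M(\gamma)-\mathbb E\bigl[\mathbb V[S_0\mid S_0+Z]^2\bigr]\to0$$
uniformly in the law of $S_0$, as required.

**Part (iii), lower bound.** Fix $a,b$ and a bounded $S_0$, and take $S=S_0/\sqrt\gamma$. The density of $S_0+Z_\gamma$ converges pointwise to that of $S_0+Z$. For each $x$,
$$\mathbb V[S_0\mid S_0+Z_\gamma=x]\to\mathbb V[S_0\mid S_0+Z=x].$$
Apply Lemma 1 to the conditional law of $S$ given $S_0+Z_\gamma=x$, and then apply Fatou's lemma in $x$. We obtain
$$\liminf\gamma^2\,\mathsf I\ge\tfrac12\alpha\beta\,\mathbb E\bigl[\mathbb V[S_0\mid S_0+Z]^2\bigr].$$
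Since $\gamma^2\Delta\to\alpha\beta/2$, taking the supremum over $S_0$ gives $\liminf_mK(a,b,m)\ge\kappa$.

**Part (iv), upper bound.** Let $f_0$ be the density of $S_0+Z$, and let $g=(\log f_0)'$. Given $S_0+Z=x$, the variable $\zeta=S_0-\mathbb E[S_0\mid S_0+Z]$ has variance $V(x)=1+g'(x)$, third moment $V'(x)$ and fourth moment $V''(x)+3V(x)^2$. The conditional variance of $\zeta^2+4g\zeta$ is nonnegative, so
$$V''+2V^2+8gV'+16g^2V\ge0 .$$
Take expectations under $f_0$. Integration by parts gives
$$\mathbb E[V'']=-\mathbb E[gV']=\mathbb E[V^2-V+g^2V].$$
Hence $5\,\mathbb E[V^2]\le7\,\mathbb E[V]+9\,\mathbb E[g^2V]$.

Put $j=\mathbb E[g^2]$. Further integrations by parts give $\mathbb E[V]=1-j$ and
$$\mathbb E[g^2V]=j-\mathbb E[g^4]/3\le j-j^2/3.$$
Therefore $5\,\mathbb E[V^2]\le7+2j-3j^2\le22/3$.

**Part (iv), lower bound.** Let $S_0$ be uniform on $\{d,2d,\dots,nd\}$ with $d=7/2$. Let $\phi$ be the standard normal density, and put $p_i=\phi(x-id)$. Then
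$$f_0V^2=\frac{d^4}{n}\,\frac{\bigl\{\sum_{i<k}(k-i)^2p_ip_k\bigr\}^2}{\bigl(\sum_ip_i\bigr)^3}.$$
For $x\in[id,(i+1)d]$, the terms other than $p_i$ and $p_{i+1}$ sum to at most
$$\max(p_i,p_{i+1})\Bigl(\sum_{k\ge1}e^{-k^2d^2/2}+\sum_{k\ge2}e^{-k(k-1)d^2/2}\Bigr)<0.003\,(p_i+p_{i+1}).$$
Keep only the term $p_ip_{i+1}$ in the numerator, substitute $x=(i+\frac12)d+2t/d$, sum over $i$, and let $n\to\infty$. This gives
$$\kappa\ge\frac{d^3\phi(d/2)}{2(1.003)^3}\int_0^{d^2/4}e^{-2t^2/d^2}\operatorname{sech}^3t\,dt .$$
We have $e^{-2t^2/d^2}\ge1-2t^2/d^2$, and the right side is negative for $t>d^2/4$. The integral is therefore at least
$$\int_0^\infty\Bigl(1-\frac{2t^2}{d^2}\Bigr)\operatorname{sech}^3t\,dt=\frac\pi4-\frac2{d^2}\Bigl(\frac{\pi^3}{16}-\frac\pi2\Bigr)>0.725 .$$
Since $d^3\phi(d/2)/2>1.849$, we conclude that $\kappa>1.32$. $\square$

### A.5. Proof of Theorem 4

We use a theorem of Diaconis and Freedman (1987). For $1\le k\le n-4$, the first $k$ coordinates of a uniform point on the sphere of radius $\sqrt n$ in $\mathbb R^n$ are within total variation distance $2(k+3)/(n-k-3)$ of a standard normal vector.

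The vector $(W_A,W_B,W_C)$ of Section 2.1 is now distributed as three disjoint blocks of coordinates of $\rho U$. Let $\rho_1$ be the norm of the $n$ coordinates outside the block $C$, and put $S=\log(\rho_1^2/n)$. Given $(W_C,\rho_1)$, those coordinates are uniform on the sphere of radius $\rho_1$.

Replace $(W_A,W_B)$ by $e^{S/2}(Z_A,Z_B)$, with independent standard normal $Z_A,Z_B$, and put $k=a+b$. The conditional joint law given $W_C$, and each of its two marginals, changes by at most $2(k+3)/(n-k-3)$. Hence $\mathsf T$ changes by at most three times this amount.

The proof of (A.8) applies to the modified vector. Moreover, $\rho_1^2/\|W_C\|^2$ is distributed as a ratio of independent Gamma variables with shapes $n/2$ and $m/2$. Thus
$$\mathbb E\,\mathbb V[S\mid W_C]\le\mathbb V\bigl[\log(\rho_1^2/\|W_C\|^2)\bigr]=\psi'(n/2)+\psi'(m/2),$$
which proves the bound.

If $\rho$ is constant and $a=b=1$, then the rescaled conditional density of $(W_A,W_B)$ and its marginal are
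$$f_2(x,y)=\frac{n-2}{2\pi n}\Bigl(1-\frac{x^2+y^2}n\Bigr)_+^{(n-4)/2},\qquad f_1(x)=\frac{\Gamma(n/2)}{\sqrt{\pi n}\,\Gamma((n-1)/2)}\Bigl(1-\frac{x^2}n\Bigr)_+^{(n-3)/2}.$$
Expanding the logarithms gives, pointwise,
$$n\{f_2(x,y)-f_1(x)f_1(y)\}\to-\tfrac12\,\phi(x)\phi(y)(x^2-1)(y^2-1).$$
By Fatou's lemma, $\liminf n\mathsf T\ge\frac14(\mathbb E|Z^2-1|)^2=2/(\pi e)$. $\square$
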